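\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\title[The linear threshold for distinct distances]{From dimension five on, the linear threshold for distinct distances is $\binom{k}{2} - \Theta(k)$}
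\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Erd\H{o}s's local properties problem for distinct distances in $\RR^d$. Let $\phi_d(n, k, \ell)$ be the smallest number of distances spanned by $n$ points in $\RR^d$, any $k$ of which span at least $\ell$ distances. The \emph{linear threshold} is the first $\ell$ at which $\phi_d(n, k, \ell) = \Omega(n)$. It is at most $\binom{k}{2} - k + 3$, its value for arbitrary edge-colorings, while the standard lower bound has order only $k/\log k$.

We show that for every $d \geq 5$ the linear threshold is $\binom{k}{2} - \Theta(k)$, with a coefficient of $k$ that tends to $1$ as $d$ grows, and that it is exactly $\binom{k}{2} - k + 3$ when $d \geq 24k$. In particular, there are $n$-point sets in $\RR^5$ with $O(n^{4/5 + \eps})$ distances in which any $k$ points have only $O_\eps(k)$ repeated distances. The same holds in $\RR^3$ and $\RR^4$ with $4/3$ and $1$ in place of $4/5$.
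\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Suppose that we color the edges of $K_n$ and insist that each copy of $K_k$ sees at least $\ell$ colors. How many colors does this force us to use overall? Erd\H{o}s and Gy\'arf\'as \cite{EG97} studied the answer, denoted $f(n, k, \ell)$, for fixed $k$ and $\ell$ and growing $n$. They located two values of $\ell$ at which its behavior changes.
\begin{itemize}
    \item We have $f(n, k, \ell) = \Omega(n)$ exactly when $\ell \geq \binom{k}{2} - k + 3$.
    \item We have $f(n, k, \ell) = \Omega(n^2)$ exactly when $\ell \geq \binom{k}{2} - \floor{k/2} + 2$.
\end{itemize}
The first of these lower bounds has a short explanation: if $\ell \geq \binom{k}{2} - k + 3$, then no vertex lies on $k - 1$ edges of one color. The matching constructions are probabilistic, and they use the freedom to choose a separate color for each edge.

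\subsection{A local properties problem for distances}

That freedom disappears when the vertices are points and the color of an edge is its length. Let $\phi_d(n, k, \ell)$ be the smallest number of distinct distances spanned by an $n$-point set in $\RR^d$ whose $k$-point subsets all span at least $\ell$ distinct distances. Erd\H{o}s \cite{Erd86} introduced this function in the plane. It is nonincreasing in $d$, and it is never smaller than $f(n, k, \ell)$.

For $0 < c \leq 2$, we call the smallest $\ell$ with $\phi_d(n, k, \ell) = \Omega(n^c)$ the \emph{threshold for $\Omega(n^c)$}. When $c = 1$ we call it the \emph{linear threshold} and denote it by $L_d(k)$. Comparing with $f$ gives
\begin{equation}
    L_2(k) \leq L_3(k) \leq L_4(k) \leq \cdots \leq \binom{k}{2} - k + 3 \label{eqn:chain}
\end{equation}
for all $k \geq 3$.

\subsection{Previous work} \label{subsec:previous}

Fox, Pach, and Suk \cite{FPS18} discussed the linear and quadratic thresholds in the plane, and proved that $\phi_2(n, k, \binom{k}{2} - k + 6) \geq n^{8/7 - o(1)}$. Pohoata and Sheffer \cite{PS19} proved further superlinear lower bounds for $\ell = \binom{k}{2} - O(k)$; these hold for $f$, and hence in every dimension.

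Much less is known about constructions. The $\sqrt{n} \times \sqrt{n}$ grid spans $o(n)$ distances, and by the theorem of Guth and Katz \cite{GK15}, any $k$ of its points span $\Omega(k/\log k)$ distances. So for all $d \geq 2$ we have
\begin{equation}
    L_d(k) = \Omega(k/\log k). \label{eqn:old-lower}
\end{equation}
For $k = 4$, Grayzel \cite{Gra26} showed that $\phi_2(n, 4, 3) = O(n/\sqrt{\log n})$, and Tao \cite{Tao24} showed that $\phi_2(n, 4, 5) = O(n^2/\sqrt{\log n})$. For general $k$ and $1 < c \leq 2$, Das \cite{Das23} used random sets of integers to show that the threshold for $\Omega(n^c)$ is at least roughly $(1 - 1/c)^2k^2$. Das also proved that $\phi_1(n, k, k^2/4 + 1) = \Omega(n^2)$ for even $k$, so constructions on a line cannot get past $\ell = k^2/4 + O(k)$. They also say nothing about the linear threshold, since $n$ collinear points span at least $n - 1$ distances.

In the plane, the upper bound in \eqref{eqn:chain} is far from the truth, as the usual count of isosceles triangles shows. Let $s = \floor{k/2}$. If $s$ pairs of points share a perpendicular bisector, then the reflection in this line matches up $s(s - 1)$ pairs of equal segments. So when $\ell > \binom{k}{2} - s(s - 1)$, each line bisects fewer than $s$ pairs. By the Szemer\'edi--Trotter theorem \cite{ST83}, $n$ points have $O(n^2)$ incidences with $n^2$ lines, so there are $O(kn^2)$ isosceles triples. A set with $D$ distances has at least $n((n - 1)^2/D - n)/2$ such triples, so $D = \Omega(n/k)$. Thus
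\begin{equation}
    L_2(k) \leq \frac{k^2}{4} + O(k). \label{eqn:plane}
\end{equation}

\subsection{Our question and results}

By \eqref{eqn:plane}, planar geometry lowers the linear threshold by at least a constant factor. We ask whether this happens in every fixed dimension. For $d \geq 3$, we are not aware of any earlier bounds that substantially narrow the range between \eqref{eqn:old-lower} and \eqref{eqn:chain}.

We show that the answer is no. From dimension five on, the linear threshold is within $O(k)$ of its value for arbitrary colorings.

\begin{theorem} \label{thm:main}
    There is an absolute constant $C_0$ such that for all $d \geq 5$ and $k \geq 3$, we have
    \[\binom{k}{2} - \left(1 + \frac{C_0}{\sqrt{d}}\right)k \leq L_d(k) \leq \binom{k}{2} - k + 3.\]
\end{theorem}

When the dimension is at least linear in $k$, we find the threshold exactly.

\begin{theorem} \label{thm:exact}
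    If $k \geq 3$ and $d \geq 24k$, then $L_d(k) = \binom{k}{2} - k + 3$. More precisely,
    \[\phi_d\left(n, k, \binom{k}{2} - k + 2\right) = O\left(\frac{n}{(\log n)^{1/(k - 1)}}\right).\]
\end{theorem}

The main work is in reaching dimension five. For a finite set $X \subseteq \RR^d$, define its number of \emph{repeats} to be
\[t(X) = \binom{\abs{X}}{2} - \#(\text{distinct distances spanned by $X$}).\]
We prove that the grid $[N]^d$, where $[N] = \{1, \ldots, N\}$, has large subsets all of whose small pieces have only linearly many repeats. Let
\[m = \min\{d, \floor{2d/3} + 2\},\]
so that $m = d$ for $d \leq 6$.

\begin{theorem} \label{thm:grid}
    For all $d \geq 2$ and $0 < \beta < m/2$, there exist $C, \eta > 0$ with the following property. For all sufficiently large $N$, there is a set $A \subseteq [N]^d$ with $\abs{A} \geq N^\beta$ such that $t(X) \leq C\abs{X}$ for every $X \subseteq A$ with $\abs{X} \leq N^\eta$.
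\end{theorem}

For $d \leq 6$ the exponent $m/2$ is the best possible, by the equal-sums argument that Das \cite{Das23} used on the line. Indeed, if $\abs{A} \geq N^\beta$ with $\beta > d/2$, then for any fixed $s$ and large $N$, some $s$ pairs of points of $A$ have the same sum. The central symmetry of these $2s$ points produces at least $s(s - 1)$ repeats. So as $\beta$ crosses $d/2$, the number of repeats that cannot be avoided among $k$ points jumps from $O(k)$ to $\Omega(k^2)$.

Theorem \ref{thm:grid} also locates the other polynomial thresholds.

\begin{corollary} \label{cor:polynomial}
    For all $d \geq 3$ and $4/m < c \leq 2$, there is a constant $C$ such that $\phi_d(n, k, \binom{k}{2} - Ck) = o(n^c)$ for every $k$. Hence the threshold for $\Omega(n^c)$ is $\binom{k}{2} - \Theta(k)$ as $k \to \infty$. This covers $c > 4/3$ in $\RR^3$, $c > 1$ in $\RR^4$, and $c > 4/5$ in $\RR^5$.
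\end{corollary}

\begin{proof}
    Choose $\beta$ with $2/c < \beta < m/2$, let $N = \ceil{n^{1/\beta}}$, and take $n$ points of the set from Theorem \ref{thm:grid}. Their squared distances are positive integers of size at most $dN^2 = o(n^c)$. In the other direction, the threshold is at most $\binom{k}{2} - \floor{k/2} + 2$, because $\phi_d \geq f$.
\end{proof}

Our results do not determine the asymptotics of $L_d(k)$ for $2 \leq d \leq 4$, or the exact coefficient of $k$ for a fixed $d \geq 5$.

\subsection{Overview}

The set in Theorem \ref{thm:grid} is a random subset of the grid. A direct first moment argument would require us to count grid solutions to an arbitrary system of distance equations, and the equations of such a system can be highly dependent. We avoid this by only ever counting solutions to systems in one or two unknown points, which we call \emph{fans}. The argument has three steps.
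\begin{enumerate}[(1)]
    \item If $X$ has many repeats, then there is a small set $S \subseteq X$ and a much larger collection of points (or disjoint pairs) of $X$, each of which solves a fan whose known points lie in $S$. This step uses no geometry. We obtain $S$ by random sampling, as in the lower bound of Katz and Trevisan \cite{KT00} for locally decodable codes.
    \item In our random set, every fan has few solutions. A fan can only have many solutions if its known points are in special position, and the random set contains no large group of points in special position.
    \item Together, these steps give a short description of part of $X$: list $S$, then list the fans, and then pick a solution to each fan. There are too few such descriptions for any of them to be realized in the random set.
\end{enumerate}

To bring the coefficient of $k$ close to $1$ for large $d$, we stretch the grid so that separate blocks of coordinates control separate base-$p$ digits of the squared distance. To find the exact threshold, we combine a sharp count, obtained by the circle method, with a logarithmic gain in the independence number of uncrowded hypergraphs. Gains of this kind go back to Ajtai, Koml\'os, Pintz, Spencer, and Szemer\'edi \cite{AKPSS82}, and Lefmann and Thiele \cite{LT95} used them to find subsets of the grid with distinct distances.

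We define fans in Section \ref{sec:setup}. We carry out Steps (2) and (3) in Section \ref{sec:random} and Step (1) in Section \ref{sec:compress}, which proves Theorem \ref{thm:grid}. We finish the proof of Theorem \ref{thm:main} in Section \ref{sec:large-d}, and prove Theorem \ref{thm:exact} in Section \ref{sec:exact}.

\section{Setup} \label{sec:setup}

\subsection{Conventions}

A \emph{segment} is an unordered pair of distinct points, and a \emph{flat} is a nonempty affine subspace. A $j$-dimensional flat in $\RR^D$ contains at most $N^j$ points of $[N]^D$, since some $j$ of the coordinates determine a point of the flat. An event holds \emph{with high probability} if its probability tends to $1$.

In Sections \ref{sec:setup}--\ref{sec:compress}, we fix $d$ and $\beta$ as in Theorem \ref{thm:grid}, and set
\[\sigma = d - \frac{m}{2}, \qquad \eps = \frac{m/2 - \beta}{5}, \qquad K = \left\lceil \frac{d^2}{\eps} \right\rceil, \qquad \delta = \frac{\eps}{d}, \qquad \eta = \frac{\eps}{3K}.\]
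Note that $\delta < 1$. We take $N$ to be large in terms of these parameters. Our random set will have density slightly below $N^{-\sigma}$, so a point which is confined to about $N^\sigma$ positions is unlikely to belong to it.

We use the definition of $m$ only through the two facts
\begin{equation}
    2\sigma \geq d \qquad \text{and} \qquad f \geq m - 2 \text{ for every integer } f > \sigma. \label{eqn:sigma}
\end{equation}
The first holds because $m \leq d$. If the second failed, we would have $m - 3 > d - m/2$, that is, $m > 2d/3 + 2$.

\subsection{Definition of fans}

A \emph{fan} is a system of $K$ equations, indexed by $i \in [K]$, of one of the following four types. Here $x$ and $y$ are unknowns, and the $a_i$, $b_i$, $c_i$ are given points of $[N]^d$, called the \emph{anchors}.
\begin{enumerate}[(I)]
    \item $\abs{x - a_i} = \abs{b_i - c_i}$, where $a_1, \ldots, a_K$ are distinct.
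    \item $\abs{x - a_i} = \abs{x - b_i}$, where $a_1, b_1, \ldots, a_K, b_K$ are distinct.
    \item $\abs{x - a_i} = \abs{y - b_i}$, where $a_1, b_1, \ldots, a_K, b_K$ are distinct.
    \item $\abs{x - a_i} = \abs{y - a_i}$, where $a_1, \ldots, a_K$ are distinct.
\end{enumerate}
The \emph{width} of a fan is its number of unknowns, which is $1$ for types (I) and (II) and $2$ for types (III) and (IV). A fan is \emph{anchored in $S$} if all its anchors lie in $S$. A fan of width $j$ is \emph{tight} if it has at most $N^{j\sigma + \eps}$ solutions in $([N]^d)^j$.

\subsection{Compressible sets}

We say that $X \subseteq [N]^d$ is \emph{compressible} if for some $j \in \{1, 2\}$ and $v \geq 1$, we can find
\begin{itemize}
    \item a set $S \subseteq X$ with $\abs{S} \leq \delta v$, and
    \item $v$ tuples in $X^j$, made up of $jv$ distinct points, each of which solves a fan of width $j$ anchored in $S$.
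\end{itemize}
Different tuples may solve different fans, and the tuples are allowed to meet $S$.

\begin{example}
    Let $X$ consist of distinct points $a_1, b_1, \ldots, a_s, b_s$, where some isometry sends each $a_i$ to $b_i$. Then $t(X) \geq \binom{s}{2}$. Every pair $(a_i, b_i)$ solves the fan of type (III) anchored at the first $K$ pairs, so $X$ is compressible once $s \geq 2K/\delta$.
\end{example}

Theorem \ref{thm:grid} follows at once from the next two lemmas.

\begin{lemma} \label{lem:random}
    There is a set $A \subseteq [N]^d$ with $\abs{A} \geq N^\beta$ that has no compressible subset of size at most $N^\eta$.
\end{lemma}

\begin{lemma} \label{lem:compress}
    There is a constant $C$, depending only on $K$ and $\delta$, such that every $X \subseteq [N]^d$ with $t(X) > C\abs{X}$ is compressible.
\end{lemma}

\section{The random construction} \label{sec:random}

This section proves Lemma \ref{lem:random}. We need one standard fact about grid points on spheres, whose proof we include in Appendix \ref{app:spheres}.

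\begin{lemma} \label{lem:spheres}
    For $N$ large in terms of $d$ and $\eps$, the intersection of any sphere in $\RR^d$ with any $j$-dimensional flat contains at most $N^{\max\{j - 2, 0\} + \eps}$ points of $[N]^d$.
\end{lemma}

We say that a pair $(x, y)$ is \emph{balanced about} a flat $F$ if every point of $F$ is equidistant from $x$ and $y$.

\begin{claim} \label{claim:balanced}
    If $F$ is a flat of dimension greater than $\sigma$, then at most $N^{2\sigma + \eps}$ pairs in $([N]^d)^2$ are balanced about $F$.
\end{claim}

\begin{proof}
    Let $f = \dim F$, and fix $x \in [N]^d$. If $(x, y)$ is balanced about $F$, then $2z \cdot (y - x) = \abs{y}^2 - \abs{x}^2$ for all $z \in F$. So $y$ lies in the $(d - f)$-dimensional flat through $x$ orthogonal to $F$. It also lies on the sphere through $x$ centered at any fixed point of $F$. By Lemma \ref{lem:spheres}, there are at most $N^{\max\{d - f - 2, 0\} + \eps}$ choices for $y$. Summing over $x$ gives at most $N^{\max\{2d - f - 2, d\} + \eps}$ pairs, and \eqref{eqn:sigma} shows that $\max\{2d - f - 2, d\} \leq 2d - m = 2\sigma$.
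\end{proof}

Now let $A$ contain each point of $[N]^d$ independently with probability
\[\rho = N^{-\sigma - 4\eps}.\]
Then $\EE\abs{A} = N^{\beta + \eps}$, so $\abs{A} \geq N^\beta$ with high probability.

\begin{claim} \label{claim:tight}
    With high probability, every fan anchored in $A$ is tight.
\end{claim}

\begin{proof}
    We first show that with high probability, $A$ contains none of the following.
    \begin{enumerate}[(a)]
        \item $K$ distinct points whose affine span has dimension at most $\sigma$.
        \item $2K$ distinct points $a_1, b_1, \ldots, a_K, b_K$ such that the affine span of the points $(a_i, b_i) \in \RR^{2d}$ has dimension at most $d$.
        \item $2K$ distinct points $a_1, b_1, \ldots, a_K, b_K$ such that the perpendicular bisectors of the segments $a_ib_i$ intersect in a flat of dimension greater than $\sigma$.
    \end{enumerate}
    In each case we choose the flat first and the points afterwards. In (a), the flat is spanned by at most $d + 1$ points of $[N]^d$, and it contains at most $N^\sigma$ grid points. In (b), it is spanned by at most $d + 1$ points of $[N]^{2d}$, and it contains at most $N^d \leq N^{2\sigma}$ grid points. In (c), it is the intersection of at most $d$ bisectors of grid segments, and each $(a_i, b_i)$ is balanced about it, so Claim \ref{claim:balanced} applies. The expected numbers of the three kinds of configuration are therefore at most
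    \[N^{d(d + 1)}(N^\sigma\rho)^K, \qquad N^{2d(d + 1)}(N^{2\sigma}\rho^2)^K, \qquad N^{2d^2}(N^{2\sigma + \eps}\rho^2)^K.\]
    The exponents of $N$ here are $d(d + 1) - 4\eps K$, $2d(d + 1) - 8\eps K$, and $2d^2 - 7\eps K$. All three are negative, since $\eps K \geq d^2$.

    Now suppose that $A$ contains none of these configurations, and consider a fan anchored in $A$.

    For type (I), squaring the equations and subtracting the first from the others prescribes the values of $x \cdot (a_i - a_1)$. Since (a) is excluded, the solutions lie in a flat of dimension less than $d - \sigma \leq \sigma$.

    For type (II), the solutions lie in the intersection of the bisectors. Since (c) is excluded, this is empty or has dimension at most $\sigma$.

    For type (III), squaring and subtracting prescribes the values of $(x, -y) \cdot (a_i - a_1, b_i - b_1)$. Since (b) is excluded, the solutions lie in a flat in $\RR^{2d}$ of dimension less than $d \leq 2\sigma$.

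    For type (IV), the set of points equidistant from $x$ and $y$ is a flat, so every solution is balanced about the affine span of $a_1, \ldots, a_K$. Since (a) is excluded, this span has dimension greater than $\sigma$, and Claim \ref{claim:balanced} applies.

    So in all four cases the fan is tight.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:random}]
    Suppose that the conclusion of Claim \ref{claim:tight} holds, and that $A$ has a compressible subset of size at most $N^\eta$. Then the following event occurs for some $j \in \{1, 2\}$ and $1 \leq v \leq N^\eta$: there is a nonempty $S \subseteq [N]^d$ with $\abs{S} \leq \delta v$, and there are $v$ tuples made up of $jv$ distinct points of $A$, each of which solves a \emph{tight} fan of width $j$ anchored in $S$.

    We bound the probability of this event for fixed $j$ and $v$, without conditioning on anything. There are at most $N^{d\delta v} = N^{\eps v}$ choices for $S$. Given $S$, there are at most $2\abs{S}^{3K} \leq 2v^{3K} \leq 2N^\eps$ fans of width $j$ anchored in $S$, so at most $2N^{j\sigma + 2\eps}$ tuples solve a tight one. Any $jv$ distinct points all lie in $A$ with probability $\rho^{jv}$. So the probability is at most
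    \[N^{\eps v} \cdot (2N^{j\sigma + 2\eps})^v \cdot N^{-(\sigma + 4\eps)jv} \leq (2N^{-\eps})^v.\]
    The sum of these bounds over all $j$ and $v$ is $o(1)$. So with high probability, $A$ has the required properties.
\end{proof}

\section{Sets with many repeats are compressible} \label{sec:compress}

This section proves Lemma \ref{lem:compress}. Let $\gamma = \delta/16$ and $\theta = \gamma^2$. Choose an integer $R$ so large that a binomial random variable with $R - 1$ trials and success probability $\theta^3$ is at least $2K$ with probability at least $3/4$. We will show that $C = 36R^2$ works. Fix $X$ with $t(X) > C\abs{X}$.

\subsection{Choosing equalities}

An \emph{equality} is an unordered pair of distinct segments of the same length. We say that it \emph{contains} the three or four endpoints of these segments.

A length that occurs $\mu$ times in $X$ contributes $\mu - 1$ to $t(X)$, and its segments can be grouped into $\floor{\mu/2} \geq (\mu - 1)/2$ equalities. Doing this for every length gives more than $18R^2\abs{X}$ equalities, with no segment used twice. Now, as long as some point is contained in at most $18R^2$ of the remaining equalities, delete that point together with those equalities. This cannot delete all the equalities. So we end with a nonempty set $V \subseteq X$ and a collection $\cE$ of equalities on $V$ such that
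\begin{enumerate}[(E1)]
    \item each segment is used by at most one equality in $\cE$, and
    \item each point of $V$ is contained in more than $18R^2$ equalities in $\cE$.
\end{enumerate}
From now on, all equalities are taken from $\cE$. An equality which contains three given points must use one of the three segments between them. So by (E1), any three points are contained in at most three common equalities.

\subsection{Finding targets}

We call a set $T \subseteq V$ of one or two points \emph{rich} if there are $R$ equalities which contain $T$ and whose point sets are pairwise disjoint outside $T$.

\begin{claim} \label{claim:rich}
    For every $x \in V$, either $\{x\}$ is rich or $x$ belongs to a rich pair.
\end{claim}

\begin{proof}
    Suppose that neither holds. Take a maximal collection of equalities which contain $x$ and are pairwise disjoint outside $\{x\}$. They contain fewer than $3R$ points other than $x$, and by maximality, every equality containing $x$ contains one of these points $y$.

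    For each such $y$, the same reasoning applied to $\{x, y\}$ gives fewer than $2R$ points $z \notin \{x, y\}$ such that every equality containing $x$ and $y$ contains one of them. Each triple $\{x, y, z\}$ is contained in at most three equalities. So $x$ is contained in fewer than $3R \cdot 2R \cdot 3 = 18R^2$ equalities, which contradicts (E2).
\end{proof}

Rich pairs may overlap heavily. The next claim says that either many of them are disjoint, or a small set meets all of them.

\begin{claim} \label{claim:targets}
    There exist $j \in \{1, 2\}$, a set $S_0 \subseteq V$, and $w \geq \gamma\abs{V}$ disjoint $j$-element subsets of $V$, called \emph{targets}, such that the following hold.
    \begin{enumerate}[(i)]
        \item We have $\abs{S_0} \leq 4\gamma w$, and $S_0$ is empty if $j = 2$.
        \item Each target $T$ is contained in $R$ equalities whose point sets are pairwise disjoint outside $T \cup S_0$.
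    \end{enumerate}
\end{claim}

\begin{proof}
    Let $\cM$ be a maximal collection of disjoint rich pairs. If $\abs{\cM} \geq \gamma\abs{V}$, then we take $j = 2$ and $S_0 = \varnothing$, and use the pairs in $\cM$ as targets.

    Otherwise we take $j = 1$, let $S_0$ be the union of the pairs in $\cM$, and use the points of $V \setminus S_0$ as targets. Then $\abs{S_0} \leq 2\gamma\abs{V}$, so $w \geq \abs{V}/2$ and $\abs{S_0} \leq 4\gamma w$. By Claim \ref{claim:rich}, each target $\{x\}$ is either rich or part of a rich pair $\{x, y\}$. In the second case, the maximality of $\cM$ forces $y \in S_0$. In both cases (ii) follows.
\end{proof}

\subsection{Sampling the anchors}

\begin{proof}[Proof of Lemma \ref{lem:compress}]
    For each target $T$, fix a list of $R$ equalities as in Claim \ref{claim:targets}(ii). If $j = 2$ and one of them uses $T$ itself as a segment, remove it from the list. By (E1), at least $R - 1$ equalities remain.

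    Let $S_1$ contain each point of $V$ independently with probability $\theta$, and let $S = S_0 \cup S_1$. We say that an equality in the list of $T$ is \emph{revealed} if all its points outside $T$ lie in $S$. This has probability at least $\theta^3$, and by Claim \ref{claim:targets}(ii), these events are independent within one list. We say that $T$ \emph{succeeds} if at least $2K$ equalities in its list are revealed. By the choice of $R$, each target succeeds with probability at least $3/4$.

    We next check that a successful target solves a fan anchored in $S$.

    \textbf{Case 1} ($T = \{x\}$). If $x$ lies on exactly one segment of a revealed equality, then the equality reads $\abs{x - a} = \abs{b - c}$ with $a, b, c \in S$. If $x$ lies on both, then it reads $\abs{x - a} = \abs{x - b}$ with $a, b \in S$. One of these forms occurs at least $K$ times. By (E1), the segments at $x$ in these $K$ equalities are all different, so their other endpoints are distinct. We get a fan of type (I) or (II).

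    \textbf{Case 2} ($T = \{x, y\}$). No listed equality uses the segment $xy$. So each revealed equality reads $\abs{x - a} = \abs{y - b}$ with $a, b \in S \setminus T$, where possibly $a = b$. Since $S_0$ is empty, the sets $\{a, b\}$ for different equalities are disjoint. Either $a \neq b$ in at least $K$ of them, or $a = b$ in at least $K$ of them. We get a fan of type (III) or (IV).

    Finally, the expected number of unsuccessful targets is at most $w/4$, and $\EE\abs{S_1} = \gamma^2\abs{V} \leq \gamma w$. By Markov's inequality, with probability at least $1 - 1/2 - 1/4 > 0$, the number $v$ of successful targets is at least $w/2$ and $\abs{S_1} \leq 4\gamma w$. For such an outcome we have
    \[\abs{S} \leq 8\gamma w \leq 16\gamma v = \delta v,\]
    so $X$ is compressible.
\end{proof}

This completes the proof of Theorem \ref{thm:grid}.

\section{A better coefficient in large dimensions} \label{sec:large-d}

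For large $d$, the lower bound in Theorem \ref{thm:main} comes from the following construction.

\begin{prop} \label{prop:large-d}
    Fix integers $r \geq 3$ and $k \geq 3$, and let $d = 12r(r + 3)$. For all sufficiently large $n$, there is an $n$-point set in $\RR^d$ with $O(n^{(r + 1)/(r + 2)})$ distances in which every subset $X$ with $\abs{X} \leq k$ has $t(X) \leq (1 + 3/r)\abs{X}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
    The upper bound is \eqref{eqn:chain}. Corollary \ref{cor:polynomial}, with $d = 5$ and $c = 1$, gives an absolute constant $C$ such that $L_d(k) \geq L_5(k) \geq \binom{k}{2} - Ck$ for all $d \geq 5$. This handles $5 \leq d < 216$.

    For $d \geq 216$, let $r = \floor{\sqrt{d/24}} \geq 3$. Then $12r(r + 3) \leq 24r^2 \leq d$, so Proposition \ref{prop:large-d} gives $L_d(k) \geq \binom{k}{2} - (1 + 3/r)k$, and we have $3/r \leq 20/\sqrt{d}$.
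\end{proof}

We now prove Proposition \ref{prop:large-d}. Let $h = 12(r + 3)$, and let $p$ be an odd prime with $n^{1/(r + 2)} \leq p \leq 2n^{1/(r + 2)}$. Let $G \subseteq \RR^{rh}$ consist of all points
\[x = \bigl(x^{(0)}, \, p^{1/2}x^{(1)}, \, \ldots, \, p^{(r - 1)/2}x^{(r - 1)}\bigr)\]
whose \emph{blocks} $x^{(s)}$ lie in $\{0, \ldots, p - 1\}^h$. For $x, y \in G$, the squared distance
\[\abs{x - y}^2 = \sum_{s = 0}^{r - 1} p^s\abs{x^{(s)} - y^{(s)}}^2\]
is an integer of size at most $2hp^{r + 1}$. So $G$ spans $O(n^{(r + 1)/(r + 2)})$ distances. We call a tuple of points of $G$ \emph{generic} if for every $s$, their $s$th blocks are affinely independent in $\FF_p^h$.

\begin{claim} \label{claim:digits}
    Let $(a_1, \ldots, a_j)$ be generic with $1 \leq j \leq 12$, and let $x$ be uniformly random in $G$. Then the vector $(\abs{x - a_i}^2)_{i \in [j]}$ takes any given value modulo $p^r$ with probability at most $2^rp^{-rj}$.
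\end{claim}

\begin{proof}
    Reveal the blocks of $x$ in order. Given the blocks before $x^{(s)}$, the required congruences modulo $p^{s + 1}$ either are impossible or prescribe each $\abs{x^{(s)} - a_i^{(s)}}^2$ modulo $p$. It suffices to show that these $j$ conditions hold with probability at most $2p^{-j}$.

    Subtracting the first condition from the others gives $j - 1$ independent linear equations. They define a coset of a subspace $W \subseteq \FF_p^h$ of dimension $h - j + 1 > h/2$. Such a subspace cannot be orthogonal to itself, and $p$ is odd, so some $u \in W$ has $u \cdot u \neq 0$. On each line in the direction $u$, the first condition is a quadratic equation with at most two solutions. So the probability is at most $p^{-(j - 1)} \cdot 2/p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large-d}]
    Choose $n$ points of $G$ independently and uniformly at random. The affine span of at most $11$ points of $\FF_p^h$ has size at most $p^{10}$. So the probability that some $12$ of our points are not generic is at most
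    \[n^{12} \cdot 12rp^{10 - h} \leq 12rp^{-2}.\]
    Thus with high probability, any $12$ or fewer of the points are generic, and in particular the points are distinct.

    Suppose this holds, and that some subset $X$ of size $v \leq k$ has $t(X) > (1 + 3/r)v$. Take $X$ to be minimal. Proper subsets $Y$ of $X$ have $t(Y) \leq 2\abs{Y}$, and adding the last point creates fewer than $v$ repeats, so every $Y \subseteq X$ has $t(Y) \leq 3\abs{Y}$. Call a segment \emph{repeated in $Y$} if it lies in $Y$ and its length occurs at least twice in $Y$. There are at most $2t(Y) \leq 6\abs{Y}$ such segments, so if $Y$ is nonempty, one of its points lies on at most $12$ of them. By removing such points one at a time, we can order $X$ as $x_1, \ldots, x_v$ so that each $x_i$ lies on $j_i \leq 12$ segments which are repeated in $X_i = \{x_1, \ldots, x_i\}$.

    Let $t_i = t(X_i) - t(X_{i - 1})$. This is the number of segments $x_ix_l$ with $l < i$ that have the same length as an \emph{earlier} segment, meaning a segment in $X_{i - 1}$ or a segment $x_ix_{l'}$ with $l' < l$. For each $i$, we record (by their indices) the $j_i$ repeated segments at $x_i$, which $t_i$ of them match an earlier segment, and one such earlier segment for each. The number of possible records is bounded in terms of $k$, and each has $\sum t_i > (1 + 3/r)v$.

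    Now fix a record, fix which of the $n$ random points play the roles of $x_1, \ldots, x_v$, and reveal these points in order. Let $E_i$ be the event that the other endpoints of the $j_i$ recorded segments at $x_i$ are generic and that the $t_i$ recorded equations hold. Given $x_1, \ldots, x_{i - 1}$, these equations determine $t_i$ of the $j_i$ squared lengths from the other $j_i - t_i$. So they allow at most $p^{r(j_i - t_i)}$ vectors of squared lengths modulo $p^r$. By Claim \ref{claim:digits}, $E_i$ has conditional probability at most $2^rp^{-rt_i}$ (which is trivial if $j_i = 0$). Hence all the $E_i$ hold with probability at most
    \[2^{rv}p^{-r\sum t_i} \leq 2^{rv}p^{-(r + 3)v}.\]
    There are at most $n^v \leq p^{(r + 2)v}$ ways to assign the roles. Summing over these, over records, and over $v$ gives a total probability of $O(1/p)$. So with high probability, there is no such $X$.
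\end{proof}

\section{The exact threshold} \label{sec:exact}

To prove Theorem \ref{thm:exact}, we must avoid $k$-point sets with $k - 1$ repeats. Deleting a point from each of them only reaches $n$ points with $O(n)$ distances. To get beyond this we need a count which loses no more than a constant factor.

\subsection{Counting sets with repeats}

\begin{lemma} \label{lem:count}
    Fix positive integers $v$, $t$, and $d \geq 12t$. Then $[N]^d$ has $O(N^{dv - 2t})$ subsets of size $v$ with at least $t$ repeats.
\end{lemma}

\begin{proof}
    Label the points of such a set by $[v]$, and choose one representative segment of each length. At least $t$ segments are not representatives. Take $t$ of them, $e_1, \ldots, e_t$, and let $f_i$ be the representative of the same length as $e_i$. Viewed as pairs in $[v]$, the $e_i$ are distinct, and none of them equals any $f_l$. There are $O(1)$ choices for these pairs. So we may fix them, and show that $v$ independent uniform points of $[N]^d$ satisfy the $t$ corresponding equations with probability $O(N^{-2t})$.

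    For $y \in [N]^v$, let $q_i(y) = (y_a - y_b)^2 - (y_{a'} - y_{b'})^2$, where $e_i = \{a, b\}$ and $f_i = \{a', b'\}$. Write $\mathrm{e}(\xi) = \exp(2\pi\sqrt{-1}\,\xi)$. The $d$ coordinates are independent, so the probability in question is
    \[\int_{[0, 1]^t} F(\alpha)^d \, d\alpha, \qquad \text{where} \quad F(\alpha) = \EE_{y \in [N]^v} \, \mathrm{e}\Bigl(\sum_{i = 1}^t \alpha_iq_i(y)\Bigr).\]
    If $e_i = \{a, b\}$, then the monomial $y_ay_b$ appears only in $q_i$. So once the other entries of $y$ are fixed, the average over $y_a$ and $y_b$ has the form $\EE\, g(y_a)g'(y_b)\mathrm{e}(-2\alpha_iy_ay_b)$ for functions $g$ and $g'$ of modulus $1$. Two applications of the Cauchy--Schwarz inequality bound its absolute value by $H(\alpha_i)^{1/4}$, where
    \[H(\xi) = \EE_{x, x', z, z' \in [N]} \, \mathrm{e}\bigl(2\xi(x - x')(z - z')\bigr) \in [0, 1].\]
    So $\abs{F(\alpha)}^4 \leq H(\alpha_i)$ for each $i$. Since $d \geq 12t$, we get $\abs{F(\alpha)}^d \leq \prod_i H(\alpha_i)^3$. It therefore suffices to show that $\int_0^1 H^3 = O(N^{-2})$.

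    This integral is the probability that $(x - x') \cdot (z - z') = 0$ for independent uniform $x, x', z, z' \in [N]^3$. So it is at most $N^{-6}$ times the number of pairs of integer vectors $u, w \in [-N, N]^3$ with $u \cdot w = 0$. The case $u = 0$ contributes $O(N^3)$ pairs. Otherwise, write $u$ as a positive integer multiple of a primitive vector $u'$, whose largest entry has absolute value $U$; say that this is the third entry. Then $u'_1w_1 + u'_2w_2 \equiv 0 \pmod U$. This congruence has exactly $U$ solutions modulo $U$, since $\gcd(u'_1, u'_2, U) = 1$, and $(w_1, w_2)$ determines $w_3$. So there are $O(N^2/U)$ choices for $w$. For each $U \leq N$ there are $O(U^2)$ choices for $u'$, and at most $N/U$ multiples of each. The total is $O(N^4)$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}

We use the following special case of a theorem of Lee and Lefmann \cite{LL20}, which extends the result of \cite{AKPSS82} to hypergraphs with edges of several sizes.

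\begin{theorem}[Lee--Lefmann] \label{thm:lee-lefmann}
    For each $k \geq 3$, there is $c_k > 0$ such that the following holds for all $T \geq 3$. Consider a hypergraph on $M$ vertices whose edges have sizes between $3$ and $k$, and in which any two edges share at most one vertex. Suppose that for each $v$, it has at most $MT^{v - 1}/v$ edges of size $v$. Then it has an independent set of size at least $c_k(M/T)(\log T)^{1/(k - 1)}$.
\end{theorem}

We call $X \subseteq [N]^d$ \emph{critical} if it is minimal under inclusion among the sets with $2 \leq \abs{X} \leq k$ and $t(X) \geq \abs{X} - 1$. Critical sets have at least three points, and every $k$-point set with at least $k - 1$ repeats contains one.

\begin{claim} \label{claim:overlap}
    If $X$ and $Y$ are distinct critical sets with $\abs{X \cap Y} \geq 2$, then $t(X \cup Y) \geq \abs{X \cup Y}$.
\end{claim}

\begin{proof}
    For a set $E$ of segments, let $\nu(E)$ be $\abs{E}$ minus the number of distinct lengths in $E$. Then $\nu$ is monotone. Every length in $E \cap E'$ occurs in both $E$ and $E'$, so $\nu(E \cup E') + \nu(E \cap E') \geq \nu(E) + \nu(E')$. Applying this to the segments of $X$ and of $Y$ gives
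    \[t(X \cup Y) \geq t(X) + t(Y) - t(X \cap Y).\]
    By minimality, $t(X \cap Y) \leq \abs{X \cap Y} - 2$. So the right-hand side is at least $\abs{X} + \abs{Y} - \abs{X \cap Y}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
    Let $\lambda = N^{1/k}$, and let $B$ contain each point of $[N]^d$ independently with probability $\lambda N^{2 - d}$, so that $\EE\abs{B} = \lambda N^2$. Since $d \geq 24k$, Lemma \ref{lem:count} applies for all $t \leq 2k$, and it gives two bounds.
    \begin{itemize}
        \item For $3 \leq v \leq k$, the expected number of critical $v$-point subsets of $B$ is $O(\lambda^vN^2)$.
        \item For $1 \leq v \leq 2k - 2$, the expected number of $v$-point subsets of $B$ with at least $v$ repeats is $O(\lambda^v) = o(N^2)$.
    \end{itemize}
    By Markov's and Chebyshev's inequalities, there is an outcome in which all these counts are within a constant factor of these bounds and $\abs{B} \geq 3\lambda N^2/4$. Delete a point from each set of the second kind, leaving a set $B'$ with $\abs{B'} \geq \lambda N^2/2$.

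    By Claim \ref{claim:overlap}, any two critical subsets of $B'$ share at most one point. So we can apply Theorem \ref{thm:lee-lefmann} to the hypergraph of critical subsets of $B'$, with $T$ a sufficiently large constant multiple of $\lambda$. It gives a set $A \subseteq B'$ with no critical subset and with
    \[\abs{A} = \Omega\bigl(N^2(\log N)^{1/(k - 1)}\bigr).\]
    Any $k$ points of $A$ have at most $k - 2$ repeats, so they span at least $\binom{k}{2} - k + 2$ distances. Meanwhile, $A$ spans at most $dN^2$ distances. Given $n$, we can choose $N$ with $N^2 = O(n/(\log n)^{1/(k - 1)})$ so that $\abs{A} \geq n$, and keep $n$ points of $A$. This proves the stated bound on $\phi_d$, and together with \eqref{eqn:chain} it determines $L_d(k)$.
\end{proof}

\appendix

\section{Grid points on spheres} \label{app:spheres}

Here we prove Lemma \ref{lem:spheres}. If $j \leq 1$, then the intersection has at most two points. If $j \geq 3$, then some coordinate is nonconstant on the flat, and fixing its value covers the grid points of the flat by $N$ flats of dimension $j - 1$. So by induction it suffices to treat $j = 2$, that is, to show that a circle in $\RR^d$ contains at most $N^\eps$ points of $[N]^d$.

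We may assume that the circle contains three grid points $x_0$, $x_0 + u$, and $x_0 + w$, which cannot be collinear. Let
\[a = u \cdot u, \qquad w' = aw - (u \cdot w)u, \qquad b = w' \cdot w'.\]
Then $u$ and $w'$ are nonzero orthogonal integer vectors parallel to the plane of the circle, and $w \cdot w' > 0$. A point $x$ of this plane is determined by $y = (x - x_0) \cdot u$ and $z = (x - x_0) \cdot w'$, and these are integers when $x$ is a grid point. We have $\abs{x - x_0}^2 = y^2/a + z^2/b$, so the circle through our three points is
\[\frac{y^2}{a} + \frac{z^2}{b} = y + \mu z, \qquad \text{where} \quad \mu = \frac{w \cdot w - u \cdot w}{w \cdot w'}.\]

Let $q = 2w \cdot w'$, and put $Y = bq(y - a/2)$ and $Z = q(z - b\mu/2)$. For a grid point $x$, these are integers which determine $x$. Completing the square turns the equation of the circle into
\[Y^2 + abZ^2 = M,\]
where $M = (abq/2)^2 + ab(bq\mu/2)^2$ is a positive integer of size $N^{O(1)}$, uniformly over all circles.

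Each solution gives an algebraic integer $Y + Z\sqrt{-ab}$ of norm $M$ in the imaginary quadratic field $\QQ(\sqrt{-ab})$. The ring of integers of this field has at most six units, and at most $\tau(M)$ ideals of norm $M$, where $\tau$ is the divisor function. So the circle contains at most $6\tau(M) = N^{o(1)}$ grid points, which is at most $N^\eps$ for large $N$.

\end{document}
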